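\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfl}{\boldsymbol{\lambda}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\frakq}{\mathfrak{q}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Power savings for additive equations in dense variables}
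\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bfP$ be a system of $r$ linearly independent homogeneous polynomials in $d$ variables, whose degrees add up to $K$. We show that every subset of $[N]^d$ of density $\delta$ contains $\gtrsim \delta^C N^{ds-K}$ solutions to $\sum_{i=1}^s \lambda_i \bfP(x_i) = 0$, provided that the coefficients can be split into $r+2$ groups of sum zero, and that $s$ exceeds an even exponent at which the associated mean value has its expected size. Non-trivial solutions therefore exist at density $N^{-c}$. This applies to the monomial curve $(x,\dots,x^k)$ at the limit $s > k(k+1)$ of the circle method. For a single diagonal equation of any degree three groups suffice, and for sums of values of a nonsingular form in several variables two suffice. The proof replaces density increments and dense models by a splitting argument, which rests on a truncated restriction estimate below the exponent $2$.
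\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\bfP = (P_1,\dots,P_r)$ be a system of linearly independent homogeneous integer polynomials in $d$ variables, of degrees $k_1,\dots,k_r \geq 1$. We call $r$ its rank, $k = \max_j k_j$ its degree and $K = \sum_j k_j$ its weight. Given nonzero integers $\lambda_1,\dots,\lambda_s$ of sum zero, we consider the equation
\begin{align}
\label{eq:main}
	\lambda_1 \bfP(x_1) + \dotsb + \lambda_s \bfP(x_s) = 0,
\end{align}
and we write $\calN(A)$ for its number of solutions with all $x_i$ in a set $A \subset [N]^d$. As in~\cite{PPW}, a subset-sum solution is one for which some non-empty $E \subsetneq [s]$ satisfies $\sum_{i \in E} \lambda_i = 0$ and $\sum_{i \in E} \lambda_i \bfP(x_i) = 0$. We call a solution proper if it is not of this kind and the $x_i$ are pairwise distinct. There are two basic questions. How small can the density $\delta$ of $A$ be if it is to force a proper solution, and how many solutions does it force?

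For translation-invariant systems, Smith~\cite{Smith}, Keil~\cite{Keil} and Parsell, Prendiville and Wooley~\cite{PPW} reached densities $(\log\log N)^{-c}$. Henriot~\cite{HenriotSquares,Henriot} lowered this to $(\log N)^{-c(\bfP,\bflambda)}$, assuming local solubility and, for the curve $(x,\dots,x^k)$ with $k \geq 3$, that $s > 2K+4$. He pointed out two limitations of his theorem: the exponent depends on the coefficients, and there is no lower bound of the order $N^{ds-K}$ for $\calN(A)$, a question which he attributes to Magyar. Chow, Prendiville and Vazquez~\cite{CPV} have obtained such a bound, with unspecified dependence on $\delta$, for a linear equation paired with one of higher degree. Single diagonal equations were treated by Browning and Prendiville~\cite{BP} and Chow~\cite{Chow}, who used Green's transference principle~\cite{Green} to save an iterated logarithm. Following the work of Kelley and Meka~\cite{KM}, quasi-polynomial bounds have been announced for Szemer\'edi's theorem~\cite{OpenAI}. They give solutions to one-dimensional translation-invariant systems at density $\exp(-(\log N)^c)$. By Behrend's construction~\cite{Behrend}, no argument which first locates a long progression in $A$ can reach density $N^{-c}$.

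The linear case shows when a power saving may be hoped for. Ruzsa~\cite{Ruzsa} defined the \emph{genus} of $\bflambda$ as the largest number of parts in a partition of $[s]$ into non-empty sets on each of which the $\lambda_i$ sum to zero. Gir\~ao, Hurley, Illingworth and Michel~\cite{GHIM} proved that a linear equation of genus at least two has $\gtrsim \delta^C N^{s-1}$ solutions in every set of density $\delta$. In genus one this fails when all coefficients but one have the same sign, and Ruzsa asked whether every equation of genus one is avoided by sets of size $N^{1-o(1)}$. Any such example is inherited by~\eqref{eq:main} (Proposition~\ref{prop:obstruction}). Our aim is to prove a nonlinear counterpart of the positive result.

\begin{definition}
\label{def:poly}
The equation~\eqref{eq:main} has \emph{polynomial bounds}, with exponents $C,c > 0$, if the following holds for every $N \geq 1$ and every $A \subset [N]^d$ of density $\delta$. We have
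\begin{align}
\label{eq:count}
	\calN(A) \gtrsim_{\bfP,\bflambda} \delta^C N^{ds-K},
\end{align}
and $A$ contains a proper solution when $\delta \geq N^{-c}$ and $N \geq N_0(\bfP,\bflambda)$.
\end{definition}

In all of our theorems the exponents depend only on $\bfP$ and $s$, and not on the coefficients. We begin with a typical case.

\begin{theorem}[Monomial curves]
\label{thm:curve}
Let $k \geq 2$ and $s > k(k+1)$. If $\bflambda$ has genus at least $k+2$, then the system
\begin{align}
\label{eq:curve}
	\lambda_1 x_1^j + \dotsb + \lambda_s x_s^j = 0 \qquad (1 \leq j \leq k)
\end{align}
has polynomial bounds. The condition on the genus holds whenever $\max_i |\lambda_i| \leq k/2$.
\end{theorem}

For these systems both limitations are thus removed, the logarithmic saving becomes a power, and the number of variables is at the limit $s > 2K$ of the circle method. No local solubility needs to be assumed. Since only the size of $A$ matters, the theorem applies equally to dense subsets of the primes, or to integers missing a digit in a large base.

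The standard source of power savings is the pigeonhole principle, as in~\cite[Section~5]{Henriot}. If $\bflambda$ has genus $g$, then by identifying variables one arrives at a symmetric equation
\begin{align}
\label{eq:sym}
	a_1 \bfP(x_1) + \dotsb + a_g \bfP(x_g) = a_1 \bfP(u_1) + \dotsb + a_g \bfP(u_g),
\end{align}
which has $\gtrsim \delta^{2g} N^{2dg-K}$ solutions in $A$. This beats the diagonal only when $g > K/d$. The borderline case $g = K/d$, which includes Sidon subsets of the squares, already requires other ideas~\cite{CMPSY}. For~\eqref{eq:curve} the pigeonhole principle needs $g > \frac12 k(k+1)$, which never happens when $s = 2K+1$. Theorem~\ref{thm:curve} operates far below this threshold: for large $k$, the quantity $N^{2g-K}$ is a negative power of $N$ at $g = k+2$.

Our general result has one global and one local input. The global one is the mean value estimate
\begin{align}
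\label{eq:MV}
	\int_{\T^r} \Big| \sum_{x \in [N]^d} e(\xi \cdot \bfP(x)) \Big|^{2\ell} \mathrm{d}\xi
	\lesssim_\eps N^{2d\ell - K + \eps}.
\end{align}
For the local one, write $S_p(\theta) = \E_{x \in \F_p^d}\, e(\theta \cdot \bfP(x)/p)$, and let $D\bfP$ be the $r \times d$ Jacobian matrix of $\bfP$.

\begin{definition}
\label{def:index}
The \emph{local index} $\tau(\bfP)$ is the least integer $\tau \geq 1$ such that, uniformly in primes $p$,
\begin{enumerate}
\item[(L1)] $\sum_{\theta \in \F_p^r \smallsetminus \{0\}} |S_p(\theta)|^{2\tau} \lesssim p^{-1}$, and
\item[(L2)] the matrix $(D\bfP(u_1) \,|\, \cdots \,|\, D\bfP(u_\tau))$ has rank $r$ over $\F_p$ for all but a proportion $O(p^{-2})$ of the tuples $u \in (\F_p^d)^\tau$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:main}
Suppose that~\eqref{eq:MV} holds for an integer $\ell \geq 2$, that $s > 2\ell$, and that $\bflambda$ has genus at least $\tau(\bfP)+1$. Then~\eqref{eq:main} has polynomial bounds, with exponents depending only on $\bfP$ and $s$. When $s \geq 2d+3$, the proper solution may be chosen so that the $x_i$ do not all lie in an affine hyperplane.
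\end{theorem}

We always have $\tau(\bfP) \leq r+1$. The genus that we require is therefore controlled by the number of equations alone, whatever their degrees.

\begin{theorem}[Polynomial surfaces]
\label{thm:surface}
For every system $\bfP$ of rank $r$ there exists $s_0(\bfP)$ such that~\eqref{eq:main} has polynomial bounds whenever $s \geq s_0(\bfP)$ and $\bflambda$ has genus at least $r+2$. If $\bfP$ has degree $k \geq 2$ and is translation-dilation invariant in the sense of~\cite{PPW}, one may take $s_0(\bfP) = 2r(k+1)+1$.
\end{theorem}

For a single equation we come within one of the linear threshold, or attain it.

\begin{theorem}[Powers and nonsingular forms]
\label{thm:single}
\leavevmode
\begin{enumerate}
\item Let $k \geq 2$ and $s > \min(2^k, k(k+1))$. The equation $\lambda_1 x_1^k + \dotsb + \lambda_s x_s^k = 0$ has polynomial bounds if $\bflambda$ has genus at least three, and in particular if $\max_i |\lambda_i| < s/4$.
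\item Let $P$ be a nonsingular form in $d \geq 2$ variables and let $s \geq s_0(P)$. The equation $\lambda_1 P(x_1) + \dotsb + \lambda_s P(x_s) = 0$ has polynomial bounds if $\bflambda$ has genus at least two.
\end{enumerate}
\end{theorem}

Both statements fail for $\bflambda = (1,\dots,1,1-s)$. Hence the range of coefficients in the first is sharp up to a factor $4$, and the genus in the second is best possible.

We now describe the proof. We measure an equation by its \emph{truncated count}, which is the usual Fourier expression for the number of solutions, restricted to the $N^c$ largest frequencies. For a short equation this has no relation to the actual number of solutions. It is nevertheless large for~\eqref{eq:sym}, being a sum of squares. The main step (Proposition~\ref{prop:split}) is that the truncated count stays polynomially large, for suitable complex weights supported on $A$, when one variable is split into two. After repeated splitting we arrive at~\eqref{eq:main}, and only then do we use~\eqref{eq:MV} to restore the missing frequencies. We never approximate $\bfP(A)$ by a non-negative dense function, and so we avoid the Bohr sets which make transference costly.

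The splitting step relies on a Bessel inequality for sums of $\tau(\bfP)$ values of $\bfP$, weighted by the size of the Jacobian at every place. Its proof adapts Bourgain's use of high moments of a truncated divisor function~\cite{Bourgain}, and the treatment of the weight is in the spirit of Ekedahl's sieve~\cite{Ekedahl}. The idea that truncated restriction estimates suffice for equations in dense variables is Henriot's~\cite{Henriot}.

We do not settle the case of genus between $2$ and $\tau(\bfP)$, where we expect polynomial bounds to persist for locally soluble equations, nor do we say anything new about Ruzsa's question. Our exponent $C$ is effective, but grows exponentially with $s$.

\section{Notation}
\label{sec:notation}

We write $e(x) = e^{2\pi i x}$, $[N] = \{1,\dots,N\}$ and $X = [N]^d$. The symbol $\E$ denotes a uniform average, and $\|x\|$ is the distance from $x$ to $\Z$. The $L^q$ norms on $X^t$ and on compact groups are taken with respect to the uniform probability measure.

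We fix $\bfP$ and $\bflambda$, and put $\tau = \tau(\bfP)$ and $g = \tau+1$. Implicit constants may depend on $\bfP$ and $\bflambda$, and $N$ is assumed to be large in terms of them. The letters $c$ and $C$ denote positive exponents, which may change from line to line and which depend only on $\bfP$ and $s$.

Fix an integer $M$ with $N \leq M \lesssim N$ such that $M^{k_j} > 2 \sum_i |\lambda_i| \max_X |P_j|$ for all $j$. Our frequencies lie in the finite group
\begin{align*}
	\G = \prod_{j=1}^r (M^{-k_j}\Z/\Z) \subset \T^r,
\end{align*}
of order $M^K$. For $\Gamma \subset \G$ we write $\|f\|_\Gamma = (\sum_{\xi \in \Gamma} |f(\xi)|^2)^{1/2}$.

A \emph{coefficient vector} is a tuple $a = (a_1,\dots,a_t)$ of $t \leq s$ nonzero integers of absolute value at most $\sum_i |\lambda_i|$. Each function $F : X^t \to \C$ comes with a coefficient vector $a$, and we put
\begin{align*}
	L_a(x) = \sum_{i=1}^t a_i \bfP(x_i),
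	\qquad
	\wh{F}(\xi) = \E_{x \in X^t} F(x)\, e(\xi \cdot L_a(x)).
\end{align*}
We enumerate $\G$ in decreasing order of $|\wh{F}|$, and we let $\Gamma_m(F)$ be the set of the first $m$ frequencies. For $u \in X^g$, the tuple $u^{(j)} \in X^\tau$ is obtained by deleting $u_j$.

\section{The splitting argument}
\label{sec:split}

In this section we deduce Theorem~\ref{thm:main} from the following two statements, which are proved in Section~\ref{sec:restr}.

\begin{lemma}
\label{lem:one}
There exists $\sigma = \sigma(\bfP) \in (0,\frac12]$ such that $\|\wh{h}\|_\Gamma \lesssim |\Gamma|^{1/2-\sigma}$ for every $\Gamma \subset \G$ and every $h : X \to \C$ with $|h| \leq 1$.
\end{lemma}

\begin{proposition}
\label{prop:weight}
There exist a weight $\omega : X^\tau \to [0,1]$ and a constant $\gamma = \gamma(\bfP) \in (0,\frac12]$ with the following properties, for all coefficient vectors.
\begin{enumerate}
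\item[(i)] For $N^{-1/2} \leq \eta \leq 1$, the proportion of $u \in X^\tau$ with $\omega(u) < \eta$ is $O(\eta^c)$.
\item[(ii)] For every $\eps > 0$ there exists $c_\eps = c_\eps(\bfP) > 0$ such that, for $\Gamma \subset \G$ with $|\Gamma| \leq N^{c_\eps}$ and complex numbers $z_\xi$,
\begin{align}
\label{eq:bessel}
	\E_{u \in X^\tau}\, \omega(u) \Big| \sum_{\xi \in \Gamma} z_\xi\, e(\xi \cdot L_a(u)) \Big|^2
	\lesssim_\eps |\Gamma|^\eps \|z\|_\Gamma^2.
\end{align}
\item[(iii)] Put $\chi(u) = \prod_{j=1}^g \omega(u^{(j)})$ for $u \in X^g$. If $t \geq g$ and
\begin{align}
\label{eq:test}
	F(x) = \chi(x_1,\dots,x_g)\, h_1(x_1) \cdots h_t(x_t)
\end{align}
with $|h_i| \leq 1$, then $\sum_{\xi \in \Gamma} |\wh{F}(\xi)| \lesssim |\Gamma|^{1/2-\gamma}$ for every $\Gamma \subset \G$ with $|\Gamma| \leq N^c$.
\end{enumerate}
\end{proposition}

We will use~\eqref{eq:bessel} in a bilinear form.

\begin{lemma}
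\label{lem:bilinear}
Let $Y$ be a finite set, let $Z : Y \to \Z^r$, and let $W : X^\tau \times Y \to \C$ satisfy $|W(u,y)| \leq \omega(u)$. Let $\Gamma, \Xi \subset \G$ have size at most $N^{c_\eps}$, and put
\begin{align*}
	f(\zeta) = \E_{u,y}\, W(u,y)\, e\big(\zeta \cdot (L_a(u) + Z(y))\big) \sum_{\xi \in \Xi} z_\xi(y)\, e(-\xi \cdot L_a(u)).
\end{align*}
Then $\|f\|_\Gamma \lesssim_\eps (|\Gamma||\Xi|)^\eps \max_y \|z(y)\|_\Xi$.
\end{lemma}

\begin{proof}
Pair $f$ with a unit vector in $\ell^2(\Gamma)$. For each fixed $y$, apply the Cauchy--Schwarz inequality in $u$ with weight $\omega$, and bound both factors by~\eqref{eq:bessel}.
\end{proof}

Fix $A \subset X$. A \emph{test function} is a function of the form~\eqref{eq:test} with $|h_i| \leq 1_A$ for all $i$. Let $D = \lfloor N^c/2 \rfloor$, with $c$ as in (iii). For $m \leq 2D$, the $m$-th largest value of $|\wh{F}|$ is $O(m^{-1/2-\gamma})$, which is a truncated restriction estimate at an exponent below $2$. Hence, for $|\Gamma| \leq D$ and $1 \leq m \leq D$,
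\begin{align}
\label{eq:tail}
	\|\wh{F}\|_\Gamma \lesssim 1,
	\qquad
	\|\wh{F}\|_{\Gamma \smallsetminus \Gamma_m(F)} \lesssim m^{-\gamma}.
\end{align}
Given test functions $F$ and $G$ with coefficient vectors $b$ and $a$, we define the truncated count of the equation $L_b(x) = L_a(u)$ by
\begin{align*}
	\Lambda(F,G) = \sum_{\xi \in \Gamma_D(G)} \wh{F}(\xi) \overline{\wh{G}(\xi)}.
\end{align*}
It depends little on the truncation. If $|\Gamma| \leq D$ and $\Gamma$ contains either $\Gamma_m(F)$ or $\Gamma_m(G)$, then
\begin{align}
\label{eq:stable}
	\sum_{\xi \in \Gamma} \wh{F}(\xi) \overline{\wh{G}(\xi)} = \Lambda(F,G) + O(m^{-\gamma}),
\end{align}
as we see by applying Cauchy--Schwarz and~\eqref{eq:tail} on $\Gamma \smallsetminus \Gamma_D(G)$ and on $\Gamma_D(G) \smallsetminus \Gamma$.

The next proposition is the heart of the argument. It adds a new term $\mu \bfP(x_{t+1})$ on the left of the equation, and compensates by adding $\mu \bfP(u_j)$ on the right.

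\begin{proposition}[Splitting a variable]
\label{prop:split}
Let $F$ and $G$ be test functions on $X^t$ and $X^g$, with coefficient vectors $b$ and $a$. Let $j \in [g]$ and $\mu \in \Z$ be such that
\begin{align*}
	b' = (b_1,\dots,b_t,\mu),
	\qquad
	a' = (a_1,\dots,a_j+\mu,\dots,a_g)
\end{align*}
are coefficient vectors. If $|\Lambda(F,G)| \geq \kappa$ with $N^{-c} \leq \kappa \leq 1$, then there exist test functions $F'$ and $G'$, with coefficient vectors $b'$ and $a'$, such that $|\Lambda(F',G')| \gtrsim \kappa^C$.
\end{proposition}

\begin{proof}
Write $u = (v,y)$ with $v = u^{(j)}$ and $y = u_j$, and define
\begin{align*}
	\phi_y(\eta) = \E_v\, \overline{G(v,y)}\, e(\eta \cdot L_a(v,y)),
	\qquad
	U(\eta,\zeta) = \E_y\, \phi_y(\eta)\, e(\mu \zeta \cdot \bfP(y)).
\end{align*}
We have $|\phi_y(\eta)| \leq 1_A(y)$ and $U(-\xi,0) = \overline{\wh{G}(\xi)}$. For fixed $\zeta$, the function $U(\cdot,\zeta)$ is the transform of a test function with coefficient vector $a$, so it obeys~\eqref{eq:tail}. For $\xi,\eta \in \G$, consider the test functions
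\begin{align*}
	F_\eta(x,y) = F(x)\, e(-\eta \cdot L_b(x))\, \phi_y(\eta),
	\qquad
	G_\xi(u) = \overline{G(u)}\, e(-\xi \cdot L_a(u)),
\end{align*}
with coefficient vectors $b'$ and $a'$ respectively. Their transforms are
\begin{align*}
	\wh{F}_\eta(\zeta) = \wh{F}(\zeta-\eta)\, U(\eta,\zeta),
	\qquad
	\wh{G}_\xi(\zeta) = U(\zeta-\xi,\zeta).
\end{align*}
Consequently, for $\Xi \subset \G$, the two functions
\begin{align*}
	B_\Xi = \sum_{\xi \in \Xi} \wh{F}(\xi)\, \wh{G}_\xi,
	\qquad
	B'_\Xi = \sum_{\eta \in \Xi} \wh{F}_\eta
\end{align*}
are partial sums of one and the same series $\sum_{\xi+\eta=\zeta} \wh{F}(\xi) U(\eta,\zeta)$. We will show that suitable partial sums correlate.

We first record two upper bounds, for sets $\Gamma,\Xi$ of size at most $N^{c_\eps}$. Since $|G(v,y)| \leq \omega(v)$, Lemma~\ref{lem:bilinear} in the variable $v$ gives $\|\phi_y\|_\Xi \lesssim_\eps |\Xi|^\eps$, as well as
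\begin{align}
\label{eq:B}
	\|B_\Xi\|_\Gamma \lesssim_\eps (|\Gamma||\Xi|)^\eps \|\wh{F}\|_\Xi.
\end{align}
Since $|F(x)| \leq \omega(x_1,\dots,x_\tau)$, we may also apply the lemma in these $\tau$ variables, with $|z_\eta| = |\phi_y(\eta)|$. This gives
\begin{align}
\label{eq:Bprime}
	\|B'_\Xi\|_\Gamma \lesssim_\eps |\Gamma|^\eps |\Xi|^{2\eps}.
\end{align}

Next we choose the truncations. Let $T = \lceil 2/\gamma \rceil$ and $m = \lceil m_0 \kappa^{-2/\gamma} \rceil$, where $m_0 = m_0(\bfP,\bflambda)$ is a large constant. Define successively
\begin{align*}
	&& \Xi_0 &= \Gamma_m(F), \\
	m_1 &= m^T, & \Delta &= \{0\} \cup \textstyle\bigcup_{\xi \in \Xi_0} \Gamma_{m_1}(G_\xi), \\
	m_2 &= |\Delta|^T, & \Xi_1 &= \Gamma_{m_2}(F), \qquad \Xi_2 = \Delta - \Xi_1, \\
	m_3 &= (m|\Xi_2|)^T, & \Gamma &= \{0\} \cup \textstyle\bigcup_{\xi \in \Xi_0} \Gamma_{m_3}(G_\xi).
\end{align*}
Then $\Xi_0 \subset \Xi_1$ and $\Delta \subset \Gamma$. All these sets have size at most $m^{C_1}$, where $C_1$ depends only on $\gamma$. We fix $\eps = \gamma/(6C_1)$. If the exponent $c$ in the statement is small enough, then $m^{C_1} \leq \min(D,N^{c_\eps})$, so that all of the preceding estimates apply. Put $B = B_{\Xi_0}$ and $B' = B'_{\Xi_2}$.

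By~\eqref{eq:stable} we have $B(0) = \Lambda(F,G) + O(m^{-\gamma})$, and therefore
\begin{align}
\label{eq:s1}
	\|B\|_\Delta \geq |B(0)| \geq \kappa/2.
\end{align}
For $\zeta \in \Delta$, the set $\zeta - \Xi_2$ contains $\Xi_1$. By Cauchy--Schwarz and~\eqref{eq:tail},
\begin{align*}
	B'(\zeta) - B_{\Xi_1}(\zeta)
	= \sum_{\xi \in (\zeta - \Xi_2) \smallsetminus \Xi_1} \wh{F}(\xi)\, U(\zeta-\xi,\zeta)
	= O(m_2^{-\gamma}).
\end{align*}
Applying~\eqref{eq:B} with $\Xi = \Xi_1 \smallsetminus \Xi_0$, and~\eqref{eq:tail} once more, we deduce that
\begin{align}
\label{eq:s2}
	\|B' - B\|_\Delta
	\lesssim |\Delta|^{1/2} m_2^{-\gamma} + m^{2C_1\eps} m^{-\gamma}
	\lesssim m^{-\gamma/2}.
\end{align}
Outside $\Delta$, we have $\|B\|_{\Gamma \smallsetminus \Delta} \lesssim m \cdot m_1^{-\gamma} \leq m^{-1}$ by~\eqref{eq:tail}, while $\|B'\|_\Gamma \lesssim m^{\gamma/2}$ by~\eqref{eq:Bprime}. The product of these two norms is $O(m^{-\gamma})$. Together with~\eqref{eq:s1} and~\eqref{eq:s2}, this shows that for $m_0$ large enough,
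\begin{align*}
	\Big| \sum_{\zeta \in \Gamma} B'(\zeta) \overline{B(\zeta)} \Big|
	\geq \|B\|_\Delta^2 - O\big( m^{-\gamma/2} \|B\|_\Delta + m^{-\gamma} \big)
	\geq \frac{\kappa^2}{8}.
\end{align*}

Finally we expand $B$ and $B'$. Since $|\wh{F}| \leq 1$, there exist $\xi \in \Xi_0$ and $\eta \in \Xi_2$ such that
\begin{align*}
	\Big| \sum_{\zeta \in \Gamma} \wh{F}_\eta(\zeta) \overline{\wh{G}_\xi(\zeta)} \Big|
	\geq \frac{\kappa^2}{8m|\Xi_2|}.
\end{align*}
By~\eqref{eq:stable}, this sum differs from $\Lambda(F_\eta,G_\xi)$ by $O(m_3^{-\gamma}) = O((m|\Xi_2|)^{-2})$. As $m \geq m_0 \kappa^{-2}$, we conclude that $|\Lambda(F_\eta,G_\xi)| \geq \kappa^2 m^{-1-C_1}/16 \gtrsim \kappa^C$.
\end{proof}

For the rest of the section we assume~\eqref{eq:MV} with $s > 2\ell \geq 4$. That estimate persists when $\ell$ is increased, so we may take $\ell = \lfloor (s-1)/2 \rfloor$. With this many variables the truncated count is close to the true one.

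\begin{lemma}
\label{lem:complete}
Let $[s] = \{i_0\} \sqcup I_1 \sqcup I_2$ with $|I_1|,|I_2| \geq \ell$. Let $W(x) = h(x_{i_0}) W_1(x_{I_1}) W_2(x_{I_2})$, with coefficient vector $\bflambda$ and with all three factors bounded by $1$. If $\Gamma \supset \Gamma_m(h)$, then
\begin{align*}
	M^K N^{-ds} \sum_{x \in X^s \,:\, L_{\bflambda}(x) = 0} W(x)
	= \sum_{\xi \in \Gamma} \wh{W}(\xi) + O_\eps(m^{-\sigma} N^\eps).
\end{align*}
\end{lemma}

\begin{proof}
By orthogonality and the choice of $M$, the left-hand side is the sum of $\wh{W} = \wh{h}\, \wh{W}_1 \wh{W}_2$ over $\G$. Outside $\Gamma$ we have $|\wh{h}| \lesssim m^{-\sigma}$ by Lemma~\ref{lem:one}. Again by orthogonality, $\|\wh{W}_1\|_{\G}^2$ is at most $M^K N^{-2d|I_1|}$ times the number of solutions in $X$ to $\sum_{i \in I_1} \lambda_i (\bfP(x_i) - \bfP(y_i)) = 0$. By H\"older's inequality and~\eqref{eq:MV}, it follows that $\|\wh{W}_1\|_{\G}^2 \lesssim_\eps N^\eps$. The same holds for $W_2$, and we conclude by Cauchy--Schwarz.
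\end{proof}

\begin{lemma}
\label{lem:degenerate}
Let $Q$ be a nonzero polynomial involving at most $\ell$ of the vectors $x_i$. Then~\eqref{eq:main} has $O_Q(N^{ds-K-c})$ solutions in $X^s$ with $Q(x) = 0$. It also has $O(N^{ds-K-c})$ subset-sum solutions in $X^s$.
\end{lemma}

\begin{proof}
Choose $I_1$ of size $\ell$ containing the indices involved in $Q$. Apply Lemma~\ref{lem:complete} with $W_1 = 1_{Q=0}$, $h = W_2 = 1$, $m = \lfloor N^{1/2} \rfloor$ and $\Gamma = \Gamma_m(h)$. The first claim follows, since $|\wh{W}| \leq \E\, W_1 \lesssim_Q N^{-1}$.

By H\"older's inequality and~\eqref{eq:MV}, the equation $\sum_{i \in E} \lambda_i \bfP(x_i) = 0$ with $|E| = t$ has $O_\eps(N^{dt - K\min(1,t/2\ell) + \eps})$ solutions. The second claim follows by multiplying the bounds for $E$ and its complement, since
\begin{align*}
	\min\Big(1,\frac{t}{2\ell}\Big) + \min\Big(1,\frac{s-t}{2\ell}\Big) \geq 1 + \frac{1}{2\ell}
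	\qquad (0 < t < s).
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to prove~\eqref{eq:count}. Indeed, Lemma~\ref{lem:degenerate} bounds the number of improper solutions by $O(N^{ds-K-c})$. When $s \geq 2d+3$, it does the same for the solutions with $\det(x_1-x_{d+1},\dots,x_d-x_{d+1}) = 0$.

A non-empty set contains a diagonal solution. After adjusting the constants in~\eqref{eq:count}, we may therefore assume that $N$ is large and that $\delta \geq N^{-c}$, with $c$ as small as we wish. By merging parts, we find a partition $[s] = E_1 \sqcup \dots \sqcup E_g$ into exactly $g$ non-empty sets on which the $\lambda_i$ sum to zero. If $s = 2g$, the equation has the form~\eqref{eq:sym}. Each side then takes $O(N^K)$ values, and~\eqref{eq:count} follows from Cauchy--Schwarz. So we assume that $s > 2g$, and thus $\ell \geq g$.

List the coefficients in each $E_j$ with the positive ones first, so that all proper non-empty initial sums are positive. Let $a_j$ be the first coefficient in $E_j$, and take $b = a$ and $F = G = \chi 1_{A^g}$. By Proposition~\ref{prop:weight}(i), we have $\chi \gtrsim \delta^C$ on at least half of $A^g$. Hence
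\begin{align*}
	\Lambda(F,G) \geq \max_{\xi \in \G} |\wh{F}(\xi)|^2 \geq \wh{F}(0)^2 \gtrsim \delta^C.
\end{align*}

For each $j$ in turn, apply Proposition~\ref{prop:split} with $\mu$ running through the coefficients in $E_j$ other than the first and the last. At every stage $a_j$ is a proper initial sum, so it is nonzero, and at the end $-a_j$ is the last coefficient in $E_j$. After $s-2g$ steps we obtain test functions $F$ and $G$ with $|\Lambda(F,G)| \gtrsim \delta^C$, for which $(b,-a)$ is a permutation of $\bflambda$. The lower bound on $\kappa$ required at each step follows from $\delta \geq N^{-c}$.

The function $W(x,u) = F(x) \overline{G(u)}$, with coefficient vector $(b,-a)$, is bounded by $1_{A^s}$ and has transform $\wh{F}\, \overline{\wh{G}}$. It factors as in Lemma~\ref{lem:complete}: choose $i_0$ outside the two copies of $\chi$, place the variables of one copy in each of $I_1$ and $I_2$, and distribute the remaining variables. Take $m = \lfloor D/2 \rfloor$ and $\Gamma = \Gamma_m(h) \cup \Gamma_m(G)$. That lemma and~\eqref{eq:stable} give
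\begin{align*}
	M^K N^{-ds} \calN(A) \geq |\Lambda(F,G)| - O_\eps(D^{-\gamma} + D^{-\sigma} N^\eps).
\end{align*}
For small $\eps$ the error is a fixed negative power of $N$, and~\eqref{eq:count} follows.
\end{proof}

\section{Truncated restriction estimates with a Jacobian weight}
\label{sec:restr}

In this section we prove Lemma~\ref{lem:one} and Proposition~\ref{prop:weight}. No mean value estimate is needed here.

For $\beta \in \T^r$ put $|\beta|_N = \max_j N^{k_j} \|\beta_j\|$. Let $\frakM(R)$ be the set of $\xi \in \T^r$ such that $|\xi - \theta|_N \leq R$ for some torsion point $\theta \in \T^r$ of order at most $R$. There are at most $R^{r+1}$ such points $\theta$. A linear phase $u \mapsto e(\alpha \cdot u)$ has \emph{height} at most $H$ if some integer $1 \leq q \leq H$ satisfies $\|q\alpha_i\| \leq H/N$ for all $i$.

\begin{lemma}
\label{lem:weyl}
Let $H \geq 2$ and $t \leq \tau$, and let $e(\alpha \cdot u)$ have height at most $H$. If
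$|\E_{u \in X^t}\, e(\alpha \cdot u + \xi \cdot L_a(u))| \geq 1/H$,
then $\xi \in \frakM(R)$ for some $R \lesssim H^C$.
\end{lemma}

\begin{proof}
We use the multidimensional Weyl inequality in the following form (see~\cite[Proposition~2.2]{GT}, with equal side lengths). If a real polynomial $f$ in $n$ variables satisfies $|\E_{u \in [N]^n}\, e(f(u))| \geq 1/H$, then there exists $1 \leq q \lesssim H^C$ such that every coefficient $\beta$ of $f$ of degree $i \geq 1$ satisfies $\|q\beta\| \lesssim H^C N^{-i}$. The constants depend only on $n$ and $\deg f$.

After multiplying $q$ by an integer at most $H$, we obtain the same conclusion for $\xi \cdot L_a$. Since the $P_j$ are homogeneous and linearly independent, a bounded nonzero multiple of $\xi_j$ is a bounded integer combination of the coefficients of $\xi \cdot L_a$ of degree $k_j$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
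By Schur's test and Lemma~\ref{lem:weyl}, for every $H \geq 2$,
\begin{align*}
	\|\wh{h}\|_\Gamma^2
	\leq \max_{\xi \in \Gamma} \sum_{\xi' \in \Gamma} \big| \E_x\, e((\xi-\xi') \cdot L_a(x)) \big|
	\leq \frac{|\Gamma|}{H} + |\G \cap \frakM(R)|,
\end{align*}
with $R \lesssim H^C$. The last term is $O(R^{2r+1})$, and we take $H$ of the order of a small power of $|\Gamma|$.
\end{proof}

We now construct the weight. Put $n = d\tau$, and let $Q_I(u)$ be the $r \times r$ minors of the matrix in (L2), indexed by the sets $I \subset [n]$ of size $r$. By (L2) they are not all zero. We write $q \mid Q(u)$ when $q$ divides every $Q_I(u)$, and we let $\rho(q)$ be the proportion of $u \in (\Z/q\Z)^n$ with this property. The function $\rho$ is multiplicative. By (L2) and Lemma~\ref{lem:sublevel},
\begin{align*}
	\rho(p^j) \lesssim \min(p^{-2}, p^{-cj}) \leq p^{-3/2 - cj/4} \qquad (j \geq 1).
\end{align*}
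Hence there exists $\nu = \nu(\bfP) \in (0,1]$ such that
\begin{align}
\label{eq:rho}
	\sum_{q \geq 1} q^\nu \rho(q) < \infty.
\end{align}
Let $V$ be a fixed positive multiple of $\sum_I Q_I^2$ with $V \leq 1$ on $[0,1]^n$. Let $\frakq(u)$ be the least common multiple of the integers $1 \leq q \leq N^{1/4}$ such that $q \mid Q(u)$. We define
\begin{align*}
	\omega(u) = \frac{V(u/N)}{\frakq(u)} \qquad (u \in [N]^n = X^\tau).
\end{align*}
Let $\varrho$ be the multiplicative function with $\varrho(p^j) = p^{-j} - p^{1-j}$, so that $|\varrho| \leq 1$ and $\sum_{q \mid m} \varrho(q) = 1/m$. We approximate $\omega$ by
\begin{align*}
	\omega_E(u) = V(u/N) \sum_{q \leq E} \varrho(q)\, 1_{q \mid Q(u)}.
\end{align*}

\begin{lemma}
\label{lem:approx}
Let $1 \leq E \leq N^{1/4}$.
\begin{enumerate}
\item[(a)] The proportion of $u \in X^\tau$ with $\frakq(u) > E$ is $O(E^{-\nu})$.
\item[(b)] If $E^{4g} \leq N$, then a product of at most $g$ functions $\omega(u^{(j)})$ changes by $O(E^{-\nu/4})$ in $L^2(X^g)$ when $\omega$ is replaced by $\omega_E$.
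\item[(c)] The function $\omega_E$ is a linear combination of linear phases, whose coefficients have absolute sum $O(E^{n+1})$. For $H \geq 1$, the phases of height greater than $EH$ contribute $O(E^{n+1}/H)$ to this sum.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q \leq N$, the proportion of $u \in [N]^n$ with $q \mid Q(u)$ is at most $2^n \rho(q)$. The prime factors of $\frakq(u)$ are at most $N^{1/4}$, so if $\frakq(u) > E$ then $\frakq(u)$ has a divisor in $(E,N^{1/2}]$. Thus (a) follows from~\eqref{eq:rho}.

We have $\omega_E(u) = \omega(u)$ whenever $\frakq(u) \leq E$. By~\eqref{eq:rho} and the divisor bound,
\begin{align*}
	\E\, |\omega_E|^{4g} \lesssim \sum_{q_1,\dots,q_{4g} \leq E} \rho(\operatorname{lcm}(q_1,\dots,q_{4g})) \lesssim 1.
\end{align*}
The difference of the two products in (b) is therefore $O(1)$ in $L^4$, and it is supported on a set of density $O(E^{-\nu})$. This proves (b).

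For (c), expand $1_{q \mid Q(u)}$ into the $q^n$ characters modulo $q$. Extend $V$ from $[0,1]^n$ to a smooth function of period $2$ in each variable, and expand it into a rapidly convergent Fourier series. A character modulo $q \leq E$ times a phase $e(m \cdot u/2N)$ with $|m|_\infty \leq H$ has height at most $EH$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weight}(i)]
If $\omega(u) < \eta$, then $\frakq(u) > \eta^{-1/2}$ or $V(u/N) < \eta^{1/2}$. In the first case we use Lemma~\ref{lem:approx}(a). In the second, $V \lesssim \eta^{1/2}$ on the cube $(u + [-1,0]^n)/N$, and we use Lemma~\ref{lem:sublevel}.
\end{proof}

Fix a coefficient vector $a$ of length $\tau$, and write $L = L_a$. The weight was chosen so that the local densities of $L$ are bounded. On $\Z_p^n$, put $\omega_p(u) = \max_I |Q_I(u)|_p$.

\begin{lemma}
\label{lem:local}
The image under $L$ of the measure $V(v)\,\mathrm{d}v$ on $[0,1]^n$ has bounded density. The image under $L$ of $\omega_p(u)\,\mathrm{d}u$ has a density $\psi_p$ on $\Z_p^r$ which satisfies, uniformly in $p$,
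\begin{align*}
	0 \leq \psi_p \lesssim 1,
	\qquad
	\|\psi_p - 1\|_2^2 \lesssim p^{-1}.
\end{align*}
\end{lemma}

\begin{proof}
Fix $I$, together with the coordinates of $u$ outside $I$. The Jacobian determinant of $L$ in the remaining $r$ coordinates is $Q_I$ times a bounded nonzero integer. By B\'ezout's theorem, a point has at most $k_1 \cdots k_r$ preimages at which this determinant is nonzero. By the change of variables formula, the image of $|Q_I|\,\mathrm{d}u$ has density $O(1)$, both over $\R$ and over $\Z_p$. Summing over $I$ gives the two upper bounds on densities.

For the last estimate we may assume that $p \nmid a_1 \cdots a_\tau$. Write $\psi_p = \psi' + \psi''$ for the contributions of the sets $\{\omega_p = 1\}$ and $\{\omega_p < 1\}$. We have $\|\psi''\|_2^2 \lesssim \int \psi'' \leq \rho(p)$ and $\int \psi' = 1 - \rho(p)$. By Hensel's lemma, $\psi'(y)$ is $p^{r-n}$ times the number of nonsingular solutions to $L(u) \equiv y \bmod p$. Counting all solutions instead, and using Parseval's identity, H\"older's inequality and (L1), we obtain
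\begin{align*}
	\|\psi'\|_2^2
	\leq \sum_{\theta \in \F_p^r} \prod_{i=1}^\tau |S_p(a_i\theta)|^2
	\leq \sum_{\theta \in \F_p^r} |S_p(\theta)|^{2\tau}
	= 1 + O(p^{-1}).
\end{align*}
Since $\rho(p) \lesssim p^{-2}$, it follows that $\|\psi'-1\|_2^2 \lesssim p^{-1}$, which proves the lemma.
\end{proof}

Let $\wh{\Z} = \prod_p \Z_p$. For torsion points $\theta \in \T^r$ and for $y \in \Z^r$, we define
\begin{align*}
	S(\theta) = \int_{\wh{\Z}^n} \Big( \prod_p \omega_p(u_p) \Big) e(\theta \cdot L(u))\,\mathrm{d}u,
	\qquad
	\Psi_R(y) = \sum_{\ord \theta \leq R} S(\theta)\, e(-\theta \cdot y).
\end{align*}
We have $|S(\theta)| \leq 1$. The real-valued function $\Psi_R$ is a truncated singular series. It need not be positive, but its moments are small.

\begin{lemma}
\label{lem:moment}
Let $t \geq 2$ be even, and suppose that $R^{(r+2)t} \leq N$. For every box $\calB \subset \Z^r$ with sides at least $N$, we have $\E_{y \in \calB}\, \Psi_R(y)^t \lesssim_t R$.
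\end{lemma}

\begin{proof}
The function $\Psi_R^t$ is a sum of at most $R^{(r+1)t}$ characters of order at most $R^t$, with coefficients bounded by $1$. Its average over $\calB$ is therefore $\int_{\wh{\Z}^r} \Psi_R^t + O(1)$.

Let $\psi_{p,j}$ be the projection of $\psi_p$ on the characters of order exactly $p^j$. Then $\psi_{p,0}$ is a constant in $[0,1]$. For $j \geq 1$, the function $\psi_{p,j}$ is the difference between the averages of $\psi_p$ over cosets modulo $p^j$ and modulo $p^{j-1}$. It has mean zero, and Lemma~\ref{lem:local} gives $|\psi_{p,j}| \lesssim 1$ and $\|\psi_{p,j}\|_2^2 \lesssim p^{-1}$. Consequently, if the $j_i$ are not all zero, then
\begin{align*}
	\int_{\Z_p^r} \psi_{p,j_1} \cdots \psi_{p,j_t} = O_t(p^{-1}).
\end{align*}
Indeed, the integral vanishes when exactly one $j_i$ is nonzero, and otherwise Cauchy--Schwarz applies. By the Chinese remainder theorem, $\Psi_R = \sum_{q \leq R} \prod_p \psi_{p,v_p(q)}$. We expand the $t$-th power and use $1 \leq R (q_1 \cdots q_t)^{-1/t}$ for $q_i \leq R$. This gives
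\begin{align*}
	\int_{\wh{\Z}^r} \Psi_R^t \leq R \prod_p \big( 1 + O_t(p^{-1-1/t}) \big) \lesssim_t R.
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weight}(ii)]
Write $m = |\Gamma|$, which we may assume to be large, and normalize $\|z\|_\Gamma = 1$. Let $E = m^{4/\nu}$ and $R = m^{C_2}$, where $C_2 = C_2(\bfP)$ is large, so that in particular $R \geq E \geq m$. Fix an even integer $t$ with $(C_2+1)/t \leq \eps$. If $c_\eps$ is small enough, then $N \geq \max(E^{4g}, R^{(r+8)t})$.

We first evaluate $\wh{\omega}$. By Lemma~\ref{lem:approx}(b) we have $\wh{\omega} = \wh{\omega}_E + O(1/m)$. Lemma~\ref{lem:approx}(c) with $H = mE^{n+1}$, combined with Lemma~\ref{lem:weyl}, then shows that
\begin{align}
\label{eq:minor}
	\wh{\omega}(\xi) = O(1/m) \qquad (\xi \notin \frakM(R)).
\end{align}
For $v \in [0,1]^n$, let $y_v \in \Z^r$ be the coordinatewise integer part of $L(Nv)$, and put
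\begin{align*}
	I(\beta) = \int_{[0,1]^n} V(v)\, e(\beta \cdot y_v)\,\mathrm{d}v \qquad (\beta \in \T^r).
\end{align*}
We claim that
\begin{align}
\label{eq:major}
	\wh{\omega}(\theta + \beta) = S(\theta) I(\beta) + O(1/m)
	\qquad (\ord \theta \leq R,\ |\beta|_N \leq R^{r+4}).
\end{align}
To see this, identify $\beta$ with its representative near $0$. For $q \leq E$, the function $1_{q \mid Q(u)}\, e(\theta \cdot L(u))$ has a period at most $R^2$. The function $V(v) e(\beta \cdot L(Nv))$ has Lipschitz constant $O(R^{r+4})$. We split $[N]^n$ into residue classes, compare sums with integrals, and replace $L(Nv)$ by $y_v$. This gives
\begin{align*}
	\wh{\omega}_E(\theta+\beta)
	= I(\beta) \sum_{q \leq E} \varrho(q) \int_{\wh{\Z}^n} 1_{q \mid Q(u)}\, e(\theta \cdot L(u))\,\mathrm{d}u + O(R^{r+7}/N).
\end{align*}
By~\eqref{eq:rho}, the series $\sum_q \varrho(q) 1_{q \mid Q(u)}$ converges to $\prod_p \omega_p$ in $L^1(\wh{\Z}^n)$, with tail $O(E^{-\nu})$ beyond $E$. This proves~\eqref{eq:major}.

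Next we construct a signed measure on $\Z^r$ with nearly the same transform. Let $Z = \prod_j [\, \lfloor N^{k_j}/R^2 \rfloor \,]$ and $J(\beta) = \E_{w \in Z}\, e(\beta \cdot w)$, so that
\begin{align}
\label{eq:J}
	|J(\beta)| \lesssim R^2/|\beta|_N,
	\qquad
	|J(\beta) - 1| \lesssim |\beta|_N/R^2.
\end{align}
For $\Phi : \Z^r \to \C$, define
\begin{align*}
	\Theta(\Phi) = \int_{[0,1]^n} V(v)\, \E_{w \in Z}\, (\Psi_R \Phi)(y_v + w)\,\mathrm{d}v.
\end{align*}
For the character $e_\xi(y) = e(\xi \cdot y)$ we have
\begin{align*}
	\Theta(e_\xi) = \sum_{\ord \theta \leq R} S(\theta)\, I(\xi-\theta)\, J(\xi-\theta).
\end{align*}
By~\eqref{eq:J}, the terms with $|\xi-\theta|_N > R^{r+4}$ contribute $O(1/R)$. There is at most one other term, because distinct points $\theta,\theta'$ in the sum satisfy $|\theta-\theta'|_N \geq N/R^2$. If there is none, then $\wh{\omega}(\xi) = O(1/m)$ by~\eqref{eq:minor}. If there is one, it equals $\wh{\omega}(\xi) J(\xi-\theta) + O(1/m)$ by~\eqref{eq:major}. In that case either $|\xi-\theta|_N \leq R$ and $J(\xi-\theta) = 1 + O(1/R)$, or else $\xi \notin \frakM(R)$ and~\eqref{eq:minor} applies. In all cases,
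\begin{align}
\label{eq:model}
	\wh{\omega}(\xi) = \Theta(e_\xi) + O(1/m).
\end{align}

Now let $\phi = \sum_{\xi \in \Gamma} z_\xi e_\xi$, and note that $|\phi|^2 \leq (\sum_\xi |z_\xi|)^2 \leq m$. Expanding the square and using~\eqref{eq:model}, we obtain
\begin{align*}
	\E_u\, \omega(u) |\phi(L(u))|^2 = \Theta(|\phi|^2) + O(1).
\end{align*}
By Lemma~\ref{lem:local} and homogeneity, each set $\{v : y_v = y\}$ has mass $O(N^{-K})$ for the measure $V(v)\,\mathrm{d}v$. All points $y_v + w$ lie in a box $\calB$ whose $j$-th side is a bounded integer multiple of $M^{k_j}$, and on such a box $\E_{\calB} |\phi|^2 = 1$. By H\"older's inequality and Lemma~\ref{lem:moment},
\begin{align*}
	|\Theta(|\phi|^2)|
	\lesssim \E_{\calB}\, |\Psi_R| |\phi|^2
	\leq (\E_{\calB} \Psi_R^t)^{1/t} \|\phi\|_\infty^{2/t}
	\lesssim_t (Rm)^{1/t} \leq m^\eps.
\end{align*}
\end{proof}

One further variable turns this Bessel inequality into an estimate below $\ell^2$.

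\begin{proof}[Proof of Proposition~\ref{prop:weight}(iii)]
The variables $x_i$ with $i > g$ multiply $\wh{F}$ by factors bounded by $1$, so we may assume that $t = g$. Write $m = |\Gamma|$, $v = x^{(g)}$ and $\chi(x) = \omega(v) \chi'(x)$. Let $\chi'_E$ be obtained from $\chi'$ by replacing $\omega$ with $\omega_E$, where $E$ is defined by $E^{(n+1)g} = m^{\sigma/2}$. Choose numbers $z_\xi$ of modulus one with $z_\xi \wh{F}(\xi) = |\wh{F}(\xi)|$, so that
\begin{align*}
	\sum_{\xi \in \Gamma} |\wh{F}(\xi)|
	= \E_x\, \omega(v) \chi'(x) \prod_{i=1}^g h_i(x_i) \sum_{\xi \in \Gamma} z_\xi\, e(\xi \cdot L_a(x)).
\end{align*}
Replacing $\chi'$ by $\chi'_E$ causes an error $O_\eps(E^{-\nu/4} m^{1/2+\eps})$. This follows from Cauchy--Schwarz, Lemma~\ref{lem:approx}(b), and~\eqref{eq:bessel} applied for each fixed $x_g$.

By Lemma~\ref{lem:approx}(c), the function $\chi'_E$ is a combination of linear phases, whose coefficients have absolute sum $O(m^{\sigma/2})$. Each phase contributes a sum $\sum_{\xi \in \Gamma} z_\xi \wh{W}(\xi) \wh{h}(\xi)$, where $|W(v)| \leq \omega(v)$ and $|h(x_g)| \leq 1$. By Lemma~\ref{lem:one} and the dual form of~\eqref{eq:bessel}, this sum is at most $\|\wh{W}\|_\Gamma \|\wh{h}\|_\Gamma \lesssim_\eps m^{1/2-\sigma+\eps}$. Altogether,
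\begin{align*}
	\sum_{\xi \in \Gamma} |\wh{F}(\xi)| \lesssim_\eps m^{1/2+\eps} \big( E^{-\nu/4} + m^{-\sigma/2} \big).
\end{align*}
It remains to fix $\eps$ small in terms of $\bfP$, and then $c \leq c_\eps$ small enough that $E^{4g} \leq N$.
\end{proof}

\section{Particular systems}
\label{sec:systems}

We now derive the remaining theorems of the introduction. We first bound the local index and the genus.

\begin{lemma}
\label{lem:index}
We have $\tau(\bfP) \leq r+1$. If $\bfP$ is a single nonsingular form in $d \geq 2$ variables, then $\tau(\bfP) = 1$.
\end{lemma}

\begin{proof}
Only large primes need to be considered. For $\theta \in \F_p^r \smallsetminus \{0\}$, the polynomial $\theta \cdot \bfP$ is then non-constant modulo $p$, of degree at most $k < p$. View it as a polynomial in one variable which occurs in it. Its leading coefficient vanishes for a proportion at most $k/p$ of the values of the other variables, and for the other values Weil's bound applies. Thus $|S_p(\theta)| \lesssim p^{-1/2}$, which gives (L1) for $\tau = r+1$.

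For (L2), choose $u_1,\dots,u_{r+1}$ one at a time. As long as the columns obtained so far do not span $\F_p^r$, they are annihilated by some $\theta \neq 0$. The next point increases the rank unless it is a zero of $\nabla(\theta \cdot \bfP)$, which happens with probability at most $k/p$. A final rank less than $r$ requires two such failures, and so has probability $O(p^{-2})$.

For a nonsingular form, Deligne's bound~\cite[Th\'eor\`eme~8.4]{Deligne} states that $|S_p(\theta)| \leq (k-1)^d p^{-d/2}$ for large $p$ and $\theta \neq 0$. Moreover, the gradient has no zero modulo $p$ other than the origin. Both conditions then hold with $\tau = 1$ when $d \geq 2$.
\end{proof}

The next fact is standard in the theory of zero-sum sequences.

\begin{lemma}
\label{lem:genus}
If $\max_i |\lambda_i| = H$, then $\bflambda$ has genus at least $s/(2H)$.
\end{lemma}

\begin{proof}
Consider a part of size $t$ in a partition which realizes the genus. List its coefficients by choosing a positive one when the current sum is at most $0$, and a negative one otherwise. The initial sums of lengths $0,\dots,t-1$ lie in $(-H,H]$. They are distinct, since the part cannot be split further. Hence $t \leq 2H$.
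\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:curve},~\ref{thm:surface} and~\ref{thm:single}]
By Theorem~\ref{thm:main} and Lemmas~\ref{lem:index} and~\ref{lem:genus}, it only remains to supply~\eqref{eq:MV}.

For $\bfP = (x,\dots,x^k)$, it holds with $2\ell = k(k+1)$. This is classical for $k=2$, and is due to Wooley~\cite{Wooley} for $k=3$ and to Bourgain, Demeter and Guth~\cite{BDG} for $k \geq 4$. For translation-dilation invariant systems of degree $k \geq 2$, it holds with $\ell = r(k+1)$ by~\cite[Theorem~2.1]{PPW}.

The estimate~\eqref{eq:MV} passes from a system to any subsystem. Indeed, each omitted equation has $O(N^{k_j})$ possible right-hand sides, and by orthogonality an inhomogeneous system has no more solutions than the homogeneous one. Every $\bfP$ extends to a homogeneous basis of the polynomials of degree at most $\max(k,2)$ without constant term, and the resulting system of equations is equivalent to the translation-dilation invariant one given by all monomials. Thus~\eqref{eq:MV} always holds for some $\ell$. In the same way it holds for $\bfP = (x^k)$ with $2\ell = k(k+1)$, while the case $2\ell = 2^k$ is Hua's lemma~\cite[Lemma~2.5]{Vaughan}.
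\end{proof}

We end by showing that some hypothesis on the genus is needed.

\begin{proposition}
\label{prop:obstruction}
Suppose that~\eqref{eq:MV} holds with $s > 2\ell \geq 4$. Suppose also that, as $H \to \infty$, there exist sets $S \subset [H]$ of size $H^{1-o(1)}$ with no solution to $\sum_i \lambda_i y_i = 0$ in distinct integers. Then~\eqref{eq:count} fails for every $C$. This applies in particular when all the $\lambda_i$ but one have the same sign.
\end{proposition}

\begin{proof}
The values of $P_1$ on $X$ lie in an interval of length $H \asymp N^{k_1}$. By averaging, there exists $z \in \Z$ such that $A = \{x \in X : P_1(x) \in S + z\}$ has density $N^{-o(1)}$. Every solution in $A$ has $P_1(x_i) = P_1(x_j)$ for some $i \neq j$, so that $\calN(A) \lesssim N^{ds-K-c}$ by Lemma~\ref{lem:degenerate}. For the last assertion, the sets $S$ are given by Behrend's construction~\cite{Behrend}, \cite[Theorem~2.3]{Ruzsa}.
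\end{proof}

\appendix

\section{A uniform sublevel set bound}

We include a proof of the following standard estimate, since we need it uniformly in the prime.

\begin{lemma}
\label{lem:sublevel}
Let $Q \in \Z[x_1,\dots,x_n]$ be nonzero. There exists $c = c(Q) > 0$ such that, for all $\eta > 0$ and all primes $p$, the sets
\begin{align*}
	\{x \in [0,1]^n : |Q(x)| \leq \eta\}
	\qquad\text{and}\qquad
	\{x \in \Z_p^n : |Q(x)|_p \leq \eta\}
\end{align*}
have measure $O_Q(\eta^c)$.
\end{lemma}

\begin{proof}
We induct on $n$. When $n=0$, both sets are empty for $\eta < 1/|Q|$. Otherwise, let $t$ be the degree of $Q$ in $x_n$. We may assume that $t \geq 1$. By the induction hypothesis, the leading coefficient has absolute value greater than $\eta^{1/2}$ outside a set of measure $O_Q(\eta^c)$. For the other values of $x_1,\dots,x_{n-1}$, factor $Q$ over an algebraic closure. If $Q(x)$ has absolute value at most $\eta$, then $x_n$ lies within $\eta^{1/2t}$ of one of the $t$ roots. Such $x_n$ form a set of measure at most $2t\eta^{1/2t}$.
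\end{proof}

\begin{thebibliography}{99}

\bibitem{Behrend}
F.~A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{Bourgain}
J.~Bourgain, \emph{On $\Lambda(p)$-subsets of squares}, Israel J. Math. \textbf{67} (1989), 291--311.

\bibitem{BDG}
J.~Bourgain, C.~Demeter, and L.~Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. (2) \textbf{184} (2016), 633--682.

\bibitem{BP}
T.~D. Browning and S.~M. Prendiville, \emph{A transference approach to a Roth-type theorem in the squares}, Int. Math. Res. Not. IMRN (2017), 2219--2248.

\bibitem{Chow}
S.~Chow, \emph{Roth--Waring--Goldbach}, Int. Math. Res. Not. IMRN (2018), 2341--2374.

\bibitem{CPV}
S.~Chow, S.~Prendiville, and S.~Vazquez, \emph{Arithmetic regularity as an alternative to transference}, Preprint (2026), arXiv:2606.02312.

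\bibitem{CMPSY}
E.~Croot, J.~Mao, C.~Pohoata, A.~Sheffer, and C.~H. Yip, \emph{A combinatorial large sieve for Sidon sets, distances, and norm forms}, Preprint (2026), arXiv:2606.17487.

\bibitem{Deligne}
P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{43} (1974), 273--307.

\bibitem{Ekedahl}
T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem{GHIM}
A.~Gir\~ao, E.~Hurley, F.~Illingworth, and L.~Michel, \emph{Abundance: asymmetric graph removal lemmas and integer solutions to linear equations}, arXiv:2310.18202.

\bibitem{Green}
B.~Green, \emph{Roth's theorem in the primes}, Ann. of Math. (2) \textbf{161} (2005), 1609--1636.

\bibitem{GT}
B.~Green and T.~Tao, \emph{On the quantitative distribution of polynomial nilsequences -- erratum}, arXiv:1311.6170.

\bibitem{Henriot}
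K.~Henriot, \emph{Additive equations in dense variables via truncated restriction estimates}, arXiv:1508.05923.

\bibitem{HenriotSquares}
K.~Henriot, \emph{Logarithmic bounds for translation-invariant equations in squares}, Int. Math. Res. Not. IMRN (2015).

\bibitem{Keil}
E.~Keil, \emph{On a diagonal quadric in dense variables}, Glasg. Math. J. \textbf{56} (2014), 601--628.

\bibitem{KM}
Z.~Kelley and R.~Meka, \emph{Strong bounds for 3-progressions}, Proc. 64th IEEE Symposium on Foundations of Computer Science, 2023.

\bibitem{OpenAI}
OpenAI, \emph{Quasipolynomial bounds for arithmetic progressions}, Preprint (2026), \url{https://github.com/openai/math}.

\bibitem{PPW}
S.~T. Parsell, S.~M. Prendiville, and T.~D. Wooley, \emph{Near-optimal mean value estimates for multidimensional Weyl sums}, Geom. Funct. Anal. \textbf{23} (2013), 1962--2024.

\bibitem{Ruzsa}
I.~Z. Ruzsa, \emph{Solving a linear equation in a set of integers. I}, Acta Arith. \textbf{65} (1993), 259--282.

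\bibitem{Smith}
M.~L. Smith, \emph{On solution-free sets for simultaneous quadratic and linear equations}, J. Lond. Math. Soc. (2) \textbf{79} (2009), 273--293.

\bibitem{Vaughan}
R.~C. Vaughan, \emph{The Hardy--Littlewood method}, second ed., Cambridge University Press, Cambridge, 1997.

\bibitem{Wooley}
T.~D. Wooley, \emph{The cubic case of the main conjecture in Vinogradov's mean value theorem}, Adv. Math. \textbf{294} (2016), 532--561.

\end{thebibliography}

\end{document}
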